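\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[$\ell_1$ spreading models and the Lebesgue property]{A short proof of the complete separation of unique $\ell_1$ spreading models and the Lebesgue property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaebler, Motakis, and Sar\i\ proved that a reflexive Banach space with an unconditional basis can have a uniformly unique $\ell_1$ spreading model while none of its infinite-dimensional closed subspaces has the Lebesgue property. We give a short, self-contained proof of their theorem, with better constants. It uses a new space, whose norm is given by a single recursive formula and is estimated without an auxiliary space or a basic inequality.
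\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The asymptotic theory of Banach spaces studies linear combinations of vectors that are chosen far apart from one another. Its basic notion is due to Brunel and Sucheston \cite{BS}: a bounded sequence $(x_k)$ generates the spreading model $(v_i)$ if
\[\Big\|\sum_{i=1}^n a_iv_i\Big\|=\lim_{k_1\to\infty}\cdots\lim_{k_n\to\infty}\Big\|\sum_{i=1}^n a_ix_{k_i}\Big\|\]
for all scalars $a_1,\ldots,a_n$. Drawing the vectors from different sequences leads to the asymptotic models of Halbeisen and Odell \cite{HO}. Odell asked whether regularity of one such structure forces regularity of a finer one on some subspace (see \cite{O}). In the terminology of Argyros and Motakis \cite{AM}, a hereditary property $P$ is \emph{completely separated} from a weaker one $Q$ if some space with $Q$ has no infinite-dimensional closed subspace with $P$.

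A Banach space $X$ has the \emph{Lebesgue property} if every Riemann-integrable function from $[0,1]$ to $X$ is continuous almost everywhere. This property holds if all asymptotic models of $X$ are equivalent to the unit vector basis of $\ell_1$, and it implies that all spreading models are. We refer to Gaebler and Sar\i\ \cite{GS} for these facts and their history. They showed that the space of \cite{AM} completely separates the first condition from the Lebesgue property. Gaebler, Motakis, and Sar\i\ \cite{GMS} then completely separated the Lebesgue property from the uniform uniqueness of $\ell_1$ spreading models. Theirs is the only proof of this theorem that we know of, and our purpose is to give a simpler one.

We now describe the example. Let $\D=\bigcup_{n\geq0}\{0,1\}^n$ be the binary tree. We write $|\lambda|$ for the height of a node, and $\lambda\leq\mu$ if $\mu$ extends $\lambda$. The lexicographical order lists $\D$ level by level. We construct a reflexive space $X_\phi$ with a $1$-unconditional basis and the following properties.
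\begin{enumerate}[label=(\Alph*)]
\item\label{A} Every spreading model generated by a normalized block sequence, or by a normalized weakly null sequence, is $16/3$-equivalent to the unit vector basis of $\ell_1$.
\item\label{B} For every $\ep>0$, every block subspace contains norm-one vectors $(y_\lambda)_{\lambda\in\D}$, successive in the lexicographical order, such that
\begin{equation}\label{tree}
\max_{\lambda\in\{0,1\}^N}|a_\lambda|\leq\Big\|\sum_{\lambda\in\{0,1\}^N}a_\lambda y_{\mu_\lambda}\Big\|\leq(1+\ep)\max_{\lambda\in\{0,1\}^N}|a_\lambda|
\end{equation}
for all $N\in\N$, all nodes $\mu_\lambda\geq\lambda$, and all scalars $a_\lambda$.
\item\label{C} No infinite-dimensional closed subspace has the Lebesgue property.
\end{enumerate}
In \cite{GMS} these statements are proved for a different space, with $102$ in place of $16/3$ and $3$ in place of $1+\ep$.

The general plan is that of \cite{GMS}. Weights are labelled by nodes of $\D$, the weights that may be used together must have clustering labels, and $y_\lambda$ is an exact vector whose weight has label $\lambda$. That plan builds on the increasing weights of \cite{AM} and on the saturation under constraints of Odell and Schlumprecht \cite{OS}. We also use the rapidly increasing sequences that originate in \cite{S}, the special convex combinations of \cite{AD,AMT}, and the blocking argument of James \cite{J2}. Working with seminorms of fixed weight instead of a norming set has precedents in \cite{OS,AO}.

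The simplification comes from three changes to the construction. First, one finite set $F\subset\N$ specifies both where a vector is cut and which weight is used on each piece. The growth of the weights is then automatic, and all constraints become conditions on $F$. Second, the nested metric constraint of \cite{GMS} is replaced by a count: at each level of the tree, the labels of a tail of $F$ occupy boundedly many nodes. Passing to a union at most doubles this count, by the pigeonhole principle. Third, the weights are just the powers of $4$, and the labels are constant on long intervals. This replaces the lacunary weights and their products. As a result, the auxiliary spaces and the basic inequality give way to one short estimate, Lemma \ref{averaging}.

Section \ref{sec2} contains two standard lemmas, with proofs. In Section \ref{sec3} we define $X_\phi$ and prove the lower $\ell_1$ estimates. Exact vectors are constructed in Section \ref{sec4}, and Section \ref{sec5} completes the proof. The only outside results needed are two textbook theorems on bases, which are stated before the final corollary.

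\section{Preliminary notions}\label{sec2}

Scalars are real and $\N=\{1,2,\ldots\}$. For $A,B\subset\N$, we write $A<B$ if every element of $A$ is smaller than every element of $B$. The notations $n<A$ and $n\leq A$ are read in the same way, and $\max\emptyset=0$. For $x\in c_{00}$ and $E\subset\N$, the restriction of $x$ to $E$ is $Ex$, and $n<x$ means $n<\supp x$. A block sequence is a sequence of non-zero vectors of $c_{00}$ with successive supports. A block subspace is the closed span of an infinite block sequence.

The Schreier families \cite{AA} are defined as follows. The family $S_0$ consists of the sets with at most one element. The family $S_{a+1}$ consists of $\emptyset$ and the unions $F_1\cup\cdots\cup F_d$ of non-empty members of $S_a$ with $d\leq F_1<\cdots<F_d$. These families increase with $a$ and are hereditary, that is, closed under taking subsets. If $F_1<F_2<\cdots$ are non-empty members of $S_b$, then $i\leq F_i$, and an induction on $a$ gives
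\begin{equation}\label{schreier}
\bigcup_{i\in G}F_i\in S_{a+b}\qquad\text{for every }G\in S_a.
\end{equation}

The first lemma is the existence of special convex combinations \cite{AD,AMT}, in the form that we need.

\begin{lemma}\label{scc}
Let $J_1<J_2<\cdots$ be non-empty finite intervals of $\N$. For all $a\geq0$, $r\in\N$, and $\ep>0$ there are $G\in S_{a+1}$ with $r<G$ and positive numbers $(c_i)_{i\in G}$ with sum $1$ such that
\[\sum_{i\in G,\ F\cap J_i\neq\emptyset}c_i\leq\ep\qquad\text{for every }F\in S_a.\]
\end{lemma}

\begin{proof}
We use induction on $a$. Fix an integer $d\geq2/\ep$. For $a=0$, take a set $G$ of $d$ integers larger than $\max\{r,d\}$, and put $c_i=1/d$.

Assume the statement for $a$. Apply it $d$ times to obtain sets $\max\{r,d\}<G_1<\cdots<G_d$ in $S_{a+1}$ and coefficients $(c^j_i)_{i\in G_j}$. At step $j$ use $\ep/(2s_{j-1})$ in place of $\ep$, where $s_0=1$ and $s_j=\max J_{\max G_j}$. Put $G=\bigcup_jG_j\in S_{a+2}$ and $c_i=c^j_i/d$ for $i\in G_j$.

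Let $F\in S_{a+1}$, and let $p$ be the least $j$ such that $F$ meets some $J_i$ with $i\in G_j$. (If there is no such $j$, the sum is empty.) Then $\min F\leq s_p$, so $F$ is a union of at most $s_p$ members of $S_a$. Thus each $G_j$ with $j>p$ contributes at most $\ep/(2d)$ to the sum, while $G_p$ contributes at most $1/d\leq\ep/2$.
\end{proof}

The second lemma uses the familiar Dirichlet-type function (see \cite{GS,GMS}).

\begin{lemma}\label{dirichlet}
Suppose that a Banach space $Y$ contains norm-one vectors $(y_\lambda)_{\lambda\in\D}$ that satisfy the upper estimate in \eqref{tree} with some constant $C$ in place of $1+\ep$. Then $Y$ fails the Lebesgue property.
\end{lemma}

\begin{proof}
Let $r_\lambda$ be the midpoint of the dyadic subinterval of $[0,1]$ that corresponds to $\lambda$. Put $f(r_\lambda)=y_\lambda$, and $f=0$ elsewhere. This function is nowhere continuous.

A Riemann sum of $f$ with mesh at most $4^{-N}$ has the form $\sum_\mu w_\mu y_\mu$, where $w_\mu\leq2\cdot4^{-N}$ is the total length of the intervals tagged at $r_\mu$. The nodes of height less than $N$ contribute at most $2\cdot2^{-N}$ to its norm. For $\lambda\in\{0,1\}^N$ we have
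\[a_\lambda:=\sum_{\mu\geq\lambda}w_\mu\leq2^{-N}+2\cdot4^{-N}\leq3\cdot2^{-N}.\]
The remaining part of the Riemann sum is a convex combination of vectors $\sum_{\lambda\in\{0,1\}^N}a_\lambda y_{\mu_\lambda}$ with $\mu_\lambda\geq\lambda$, so its norm is at most $3C\cdot2^{-N}$. Hence $f$ is Riemann-integrable, with integral zero.
\end{proof}

\section{Construction of $X_\phi$ and its $\ell_1$ spreading models}\label{sec3}

We first define the admissible sets and show that they are stable under suitable unions. We then define the norm and deduce the lower $\ell_1$ estimates from this stability.

Split $\N$ into consecutive intervals of lengths $1,2,3,\ldots$. Fix a map $\phi:\N\to\D$ that is constant on each of them and takes every value on infinitely many of them. Let $\lambda|_N$ be the initial segment of $\lambda$ of length $\min\{N,|\lambda|\}$.

\begin{definition}
For $F\subset\N$ and $N\in\N$, put $\Phi_N(F)=\{\phi(k)|_N : k\in F,\ k\geq N\}$. For $n\geq0$, define
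\[\F_n=\{F\in S_{2^n} : \#\Phi_N(F)\leq2^n\text{ for every }N\in\N\}.\]
\end{definition}

The families $\F_n$ are hereditary, increase with $n$, and contain all singletons.

\begin{lemma}\label{union}
Every sequence $F_1<F_2<\cdots$ of non-empty members of $\F_n$ has a subsequence $(F'_i)$ such that $\bigcup_{i\in G}F'_i\in\F_{n+1}$ for every $G\in S_{2^n}$.
\end{lemma}

\begin{proof}
For each $N$, the set $\Phi_N(F_i)$ has only finitely many possible values. By diagonalization, we may assume that it equals a fixed set $A_N$ for all large $i$. Clearly $\#A_N\leq2^n$. Passing to a further subsequence, we arrange that $\Phi_N(F_i)=A_N$ whenever $N\leq\max F_{i-1}$.

Let $G\in S_{2^n}$ and $F=\bigcup_{i\in G}F_i$. By \eqref{schreier}, $F\in S_{2^{n+1}}$. Given $N$, let $p$ be the least index with $\max F_p\geq N$. Then $\Phi_N(F_i)$ is empty for $i<p$ and equals $A_N$ for $i>p$. So $\Phi_N(F)\subset\Phi_N(F_p)\cup A_N$, and this set has at most $2^{n+1}$ elements.
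\end{proof}

\begin{definition}
The seminorms $\|\cdot\|_n$, $n\in\N$, are defined on $c_{00}$ by
\begin{equation}\label{norm}
\|x\|_n=\max\Big\{|x(n)|,\ 4^{-n}\sup_{n<F\in\F_n}[x]_F\Big\},
\end{equation}
where, for $F=\{k_1<\cdots<k_d\}$ and $k_{d+1}=\infty$,
\[[x]_F=\sum_{q=1}^d\big\|[k_q,k_{q+1})x\big\|_{k_q}.\]
The space $X_\phi$ is the completion of $c_{00}$ under the norm $\|x\|=\max_n\|x\|_n$.
\end{definition}

This is a finite recursion. On vectors supported in $[1,t]$ we put $\|\cdot\|_n=0$ for $n>t$, and \eqref{norm} then defines $\|\cdot\|_t,\|\cdot\|_{t-1},\ldots,\|\cdot\|_1$ in turn. The result does not depend on $t$. The supremum is attained, because $[x]_F=[x]_{F\cap[1,t]}$ for such vectors. By convention, $[\,\cdot\,]_\emptyset=0$ and $\|\cdot\|_0=0$.

Downward induction on $n$ shows that $\|\cdot\|_n$ is a seminorm, that $\|x\|_n\leq\sum_i|x(i)|$, and that
\begin{equation}\label{monotone}
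\|x\|_n\leq\|y\|_n\qquad\text{if }|x(i)|\leq|y(i)|\text{ for all }i\geq n.
\end{equation}
Therefore the unit vectors form a normalized $1$-unconditional basis of $X_\phi$. Also, each $[\,\cdot\,]_F$ is a seminorm, $[x]_{\{k\}}=\|x\|_k$, and $[x]_F=0$ if $\supp x<F$.

We record two further consequences of \eqref{monotone}. First, we may split $F$ at any point before the support of $x$:
\begin{equation}\label{split}
[x]_F\leq\|x\|_k+[x]_{F\cap(t,\infty)}\qquad\text{if }t<x\text{ and }k=\max(F\cap[1,t]).
\end{equation}
Indeed, the terms of $[x]_F$ with $k_q<k$ vanish, the term with $k_q=k$ is at most $\|x\|_k$, and the others add up to $[x]_{F\cap(t,\infty)}$. Second, if the finite sets $F_i\cup\supp x_i$, $i\in G$, are successive and $F=\bigcup_{i\in G}F_i$, then
\begin{equation}\label{add}
\Big[\sum_{i\in G}c_ix_i\Big]_F\geq\sum_{i\in G}|c_i|\,[x_i]_{F_i}.
\end{equation}
This holds because, for $k\in F_i$, the intervals starting at $k$ that are determined by $F$ and by $F_i$ cut out the same piece of $x_i$.

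\begin{theorem}\label{lower}
For every $m\geq0$, every normalized block sequence $(x_i)$ in $X_\phi$ has a subsequence $(x'_i)$ such that
\[\Big\|\sum_{i\in G}c_ix'_i\Big\|\geq\frac{3}{4^{m+2}}\sum_{i\in G}|c_i|\]
for all $G\in S_{2^m}$ and all scalars $(c_i)_{i\in G}$.
\end{theorem}

\begin{proof}
We claim that, after passing to a subsequence, there are $n\geq0$ and non-empty sets $F_i\in\F_n$ with $\min F_i\to\infty$ and $[x_i]_{F_i}\geq\frac34\cdot4^n$. Choose $n_i$ with $\|x_i\|_{n_i}=1$. As in \cite{AM,GMS}, there are two cases.

If $(n_i)$ is unbounded, we may assume that $n_i\to\infty$, and we take $n=0$ and $F_i=\{n_i\}$. Otherwise, we may assume that $n_i=n\geq1$ and $n<x_i$ for all $i$. Then $[x_i]_{H_i}=4^n$ for some $H_i\in\F_n$. Put $F_i=H_i\cap[\min\supp x_i,\infty)$. By \eqref{split}, $[x_i]_{F_i}\geq4^n-1\geq\frac34\cdot4^n$. This proves the claim.

Pass to a subsequence for which the sets $F_i\cup\supp x_i$ are successive and $n+m+1<F_1$. By Lemma \ref{union}, applied in $\F_{n+m}$, we may also assume that $\bigcup_{i\in G}F_i\in\F_{n+m+1}$ for all $G\in S_{2^m}$. For such $G$, \eqref{norm} and \eqref{add} give
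\[\Big\|\sum_{i\in G}c_ix_i\Big\|_{n+m+1}\geq\frac{1}{4^{n+m+1}}\sum_{i\in G}|c_i|\,[x_i]_{F_i}\geq\frac{3}{4^{m+2}}\sum_{i\in G}|c_i|.\qedhere\]
\end{proof}

\section{Rapidly increasing sequences and exact vectors}\label{sec4}

The goal of this section is to find, in every block subspace, a norm-one vector that is large only for the seminorms indexed by a prescribed long interval. We apply the following lemma twice. The first application produces a rapidly increasing sequence, and the second produces the vector.

\begin{lemma}\label{averaging}
Let $(z_i)$ be a normalized block sequence, $t_i=\max\supp z_i$, and $t_0=0$. Let $m\leq r$ be positive integers and $\ep>0$. Then there is a convex combination $x=\sum_{i\in G}c_iz_i$, with $r<G\in S_{2^m+1}$, such that for every $F\in\F_m$,
\[[x]_F\leq\ep+\max\{\|z_i\|_k : i\in G,\ k\in F,\ k\leq t_{i-1}\}.\]
\end{lemma}

\begin{proof}
Take $G$ and $(c_i)$ from Lemma \ref{scc}, with $J_i=(t_{i-1},t_i]$, $a=2^m$, and $4^{-m}\ep$ in place of $\ep$. Let $F\in\F_m$ and $i\in G$. By \eqref{split},
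\[[z_i]_F\leq\|z_i\|_{k_i}+[z_i]_{F\cap(t_{i-1},\infty)},\qquad\text{where }k_i=\max(F\cap[1,t_{i-1}]).\]
The last term vanishes unless $F$ meets $J_i$. Since $t_{i-1}\geq i-1\geq m$, it is always at most $4^m\|z_i\|_m\leq4^m$. Multiply by $c_i$ and sum over $i\in G$.
\end{proof}

Note that $r<x$ in this lemma, because $\min\supp z_i\geq i$. The next proof is the blocking argument of James, used as in \cite{AD}.

\begin{proposition}\label{ris}
For every block subspace $Y$ and every $m\in\N$, there is a norm-one vector $z\in Y\cap c_{00}$ with $m<z$ and $\|z\|_n\leq4^{1-n}$ for all $n\leq m$.
\end{proposition}

\begin{proof}
Suppose not, and put $a=2^m+1$. Apply Lemma \ref{averaging} to any normalized block sequence in $Y$, with $\ep=1$ and any $r\geq m$. The resulting vector satisfies $m<x$ and $[x]_F\leq2$ for all $F\in\F_m$. Hence $\|x\|_n\leq2\cdot4^{-n}$ for $n\leq m$. It follows that $\|x\|<1/2$, since otherwise $z=x/\|x\|$ would have the required properties.

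Consequently, from any normalized block sequence $(u_i)$ in $Y$ we can form another one,
\[u'_j=\sum_{i\in G_j}b_iu_i,\qquad\text{with }G_1<G_2<\cdots\text{ in }S_a,\quad b_i\geq0,\quad\sum_{i\in G_j}b_i>2.\]
Choose $p$ so large that $s=2p+3$ satisfies $sa\leq2^p$. Start with a normalized block sequence $(u_i)$ in $Y$ that satisfies the estimate of Theorem \ref{lower} for $S_{2^p}$, and repeat the above operation $s$ times. By \eqref{schreier}, we obtain a norm-one vector $\sum_{i\in G}b_iu_i$ with $G\in S_{sa}\subset S_{2^p}$ and $\sum_{i\in G}b_i>2^s$. Then $1\geq3\cdot4^{-p-2}\cdot2^{2p+3}=3/2$, which is absurd.
\end{proof}

\begin{proposition}\label{exact}
Let $Y$ be a block subspace, let $0<\delta\leq1$, and let $m<t$ be positive integers with $4^{m+3-t}\leq\delta$. Then there is a norm-one vector $y\in Y\cap c_{00}$ with $t<y$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ea} $[y]_F\leq\delta$ for every $F\in\F_m$ with $t<F$, and
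\item\label{eb} $\|y\|_k\leq\delta+2\cdot4^{-k}$ for every $k\notin(m,t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{ris}, $Y$ contains a normalized block sequence $(z_i)$ that is rapidly increasing, in the sense that
\[\|z_i\|_k\leq4^{1-k}\qquad\text{whenever }i\geq2\text{ and }k\leq\max\supp z_{i-1}.\]
This property passes to subsequences. So we may assume that $(z_i)$ also satisfies the estimate of Theorem \ref{lower} for $S_{2^{m+1}}$. Let $x$ be given by Lemma \ref{averaging}, with $r=t$ and $\ep=4^{-t}$. Since $S_{2^m+1}\subset S_{2^{m+1}}$, we have $\|x\|\geq3\cdot4^{-m-3}$. On the other hand, $[x]_F\leq4^{-t}+4^{-t}$ whenever $t<F\in\F_m$. Thus $y=x/\|x\|$ satisfies \ref{ea}.

For $k>t$, \ref{eb} follows from \ref{ea} with $F=\{k\}$. Let $k\leq m$. By \eqref{split} and \ref{ea}, $[y]_F\leq1+\delta\leq2$ for every $F\in\F_k\subset\F_m$. As $y(k)=0$, this gives $\|y\|_k\leq2\cdot4^{-k}$.
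\end{proof}

\section{Failure of the Lebesgue property in every subspace of $X_\phi$}\label{sec5}

We now choose one exact vector for each node $\lambda$, using an interval on which $\phi$ equals $\lambda$. The counting condition in the definition of $\F_n$ then gives the $\ell_\infty$ estimate. In the second case of the proof, the first piece of an admissible sum is absorbed into the left-hand side. A similar device is used in \cite{KM}.

\begin{theorem}\label{main}
Let $Y$ be a block subspace of $X_\phi$ and let $\ep>0$. Then $Y$ contains norm-one vectors $(y_\lambda)_{\lambda\in\D}$, forming a block sequence in the lexicographical order, such that \eqref{tree} holds for all $N\in\N$, all nodes $\mu_\lambda\geq\lambda$, and all scalars $a_\lambda$, where $\lambda\in\{0,1\}^N$.
\end{theorem}

\begin{proof}
Put $\eta=\ep/2$ and choose $\delta_\lambda\in(0,1]$ with $\sum_{\lambda\in\D}\delta_\lambda\leq\eta$. We proceed recursively in the lexicographical order. At the node $\lambda$, choose an interval $W_\lambda=(m_\lambda,t_\lambda]$ on which $\phi$ equals $\lambda$ and which lies beyond the supports of the vectors already chosen. Take it so far out and so long that
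\[m_\lambda>|\lambda|,\qquad2^{|\lambda|+1}4^{-m_\lambda}\leq\eta,\qquad4^{m_\lambda+3-t_\lambda}\leq\delta_\lambda.\]
Let $y_\lambda$ be the vector given by Proposition \ref{exact} for $\delta_\lambda$, $m_\lambda$, and $t_\lambda$. The vectors $y_\lambda$ are successive, and so are the intervals $W_\lambda$.

Fix $N$ and $(\mu_\lambda)_{\lambda\in\{0,1\}^N}$, and put $M=2^N$. List the nodes $\mu_\lambda$ in the lexicographical order as $\nu_1,\ldots,\nu_M$. Write $y_i$, $W_i=(m_i,t_i]$, and $\delta_i$ for the objects attached to $\nu_i$. Put $y=\sum_{i=1}^My_i$ and $m=m_1$. By $1$-unconditionality, it suffices to prove that $\|y\|\leq1+2\eta$.

Since $|\nu_1|\geq N$, we have $m>N$ and $2M4^{-m}\leq\eta$. Therefore Proposition \ref{exact}\ref{eb} yields
\begin{equation}\label{count}
\sum_{i=1}^M\|y_i\|_{k_i}\leq\#\{i : k_i\in W_i\}+2\eta\qquad\text{for all }k_1,\ldots,k_M\in\{0\}\cup(m,\infty).
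\end{equation}
Choose $n$ with $\|y\|=\|y\|_n$.

\smallskip
\noindent\textbf{Case 1: $n>m$.} At most one $W_i$ contains $n$. So \eqref{count}, with every $k_i=n$, gives $\|y\|\leq1+2\eta$.

\smallskip
\noindent\textbf{Case 2: $n\leq m$.} Here $y(n)=0$, so $\|y\|=4^{-n}[y]_F$ for some $F\in\F_n$. Put $H=F\cap(m,\infty)$ and $k_i=\max(H\cap[1,t_i])$. Apply \eqref{split} to $y$ at $m$, and then to each $y_i$ at $t_i$. Since $H\cap(t_i,\infty)\in\F_n\subset\F_{m_i}$, Proposition \ref{exact}\ref{ea} and \eqref{count} give
\begin{align*}
[y]_F\leq\|y\|+\sum_{i=1}^M[y_i]_H&\leq\|y\|+\sum_{i=1}^M\big(\|y_i\|_{k_i}+\delta_i\big)\\
&\leq\|y\|+\#\{i : k_i\in W_i\}+3\eta.
\end{align*}
If $k_i\in W_i$, then $k_i\in F$, $k_i\geq N$, and $\phi(k_i)=\nu_i$. Hence $\nu_i|_N\in\Phi_N(F)$. The nodes $\nu_i|_N$ are distinct, so this happens for at most $2^n$ indices $i$. We conclude that
\[\|y\|\leq4^{-n}\big(\|y\|+2^n+3\eta\big)\leq\tfrac14\|y\|+\tfrac12+\tfrac34\eta,\]
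and so $\|y\|\leq\frac23+\eta$.
\end{proof}

To finish, we recall two classical theorems (see \cite[Sections 1.3 and 3.3]{AK}). The first is due to James \cite{J1}: if a space with an unconditional basis is not reflexive, then some normalized block sequence is equivalent to the unit vector basis of $c_0$ or of $\ell_1$. The second is due to Bessaga and Pe\l czy\'nski \cite{BP}: in a space with a basis, every infinite-dimensional closed subspace contains an isomorphic copy of a block subspace, and every normalized weakly null sequence has a subsequence whose termwise distance from some normalized block sequence tends to zero.

\begin{corollary}
The space $X_\phi$ is reflexive, has a $1$-unconditional basis, and satisfies \ref{A}, \ref{B}, and \ref{C}.
\end{corollary}

\begin{proof}
A spreading model does not change when the generating sequence is replaced by a subsequence, or perturbed by a norm-null sequence. So \ref{A} follows from Theorem \ref{lower} with $m=0$ and the triangle inequality. Statement \ref{B} is Theorem \ref{main}.

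By Theorem \ref{main} and Lemma \ref{dirichlet}, every block subspace fails the Lebesgue property. This property is preserved by isomorphisms and inherited by closed subspaces, so \ref{C} follows.

By Theorem \ref{lower}, no normalized block sequence is equivalent to the unit vector basis of $c_0$. If one were equivalent to that of $\ell_1$, then so would be the normalized block sequence $(y_\lambda)$ that Theorem \ref{main} provides in its span, contrary to \eqref{tree}. Hence $X_\phi$ is reflexive.
\end{proof}

\end{document}
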